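\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Br}{\textup{Br}}
\newcommand{\et}{\textup{et}}
\newcommand{\inv}{\textup{inv}}
\newcommand{\Spec}{\textup{Spec}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Fields over which the Brauer--Manin obstruction is insufficient]{The fields over which the Brauer--Manin obstruction is insufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

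\begin{abstract}
For a fixed smooth projective variety over a number field, we study the family of all finite extensions over which it has no rational point and no \'etale Brauer--Manin obstruction.

We prove unconditionally that a finite family occurs if and only if it is convex for inclusion, and that in bounded degree one can obtain the fields of insolubility of any system of polynomial equations. In particular, the obstruction can be insufficient over one prescribed number field and over no other.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \emph{nice} variety over a number field $K$, that is, a smooth, projective and geometrically integral one. For every finite extension $L/K$ there are inclusions
$$X(L)\subset X(\A_L)^{\et,\Br}\subset X(\A_L)^{\Br}\subset X(\A_L).$$
Skorobogatov \cite{Sko99} showed that the second set can be empty while the third is not. Poonen \cite{Poo10} showed that the first can be empty while the second is not. Further examples are due to Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite{CTPS16}.

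The dependence of these phenomena on $L$ was taken up by Liang \cite{Lia18} for weak approximation, and by Wu \cite{Wu20,Wu21} for the Hasse principle. Given a nontrivial extension $L/K$, Hu and Liang \cite{HL21} constructed a Ch\^atelet surface bundle whose lack of rational points is explained by the Brauer--Manin obstruction over $K$, but not by the \'etale Brauer--Manin obstruction over $L$. For general $K$ these results depend on a conjecture of Stoll or on a hypothesis about Tate--Shafarevich groups. They compare two fields, and they leave open what happens over the infinitely many others. Viray \cite{Vir23} asks what can be said about the whole family of extensions $L$ with $X(\A_L)^{\Br}=\varnothing$, and surveys what is known for special classes of varieties.

Here we control all finite extensions at once. Extensions of $K$ are always finite, and are taken up to $K$-isomorphism. We write $M\leq L$ if there is a $K$-embedding of $M$ in $L$. A family of extensions is \emph{hereditary} if it contains every $M\leq L$ whenever it contains $L$. It is \emph{convex} if it contains every $M$ with $L_1\leq M\leq L_2$ whenever it contains $L_1$ and $L_2$. Let
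$$\cN_{\Br}(X)\subset\cN_{\et}(X)\subset\cN(X)$$
be the families of extensions $L$ for which, respectively, $X(\A_L)^{\Br}$, $X(\A_L)^{\et,\Br}$ and $X(L)$ are empty. All three are hereditary; for the first two, see \cite[Lemma 2.1]{CV23} and \cite[Corollary 3.5]{CL22}. We call
$$\cE(X)=\cN(X)\setminus\cN_{\et}(X)$$
the \emph{exceptional family} of $X$. It consists of the fields over which the \'etale Brauer--Manin obstruction is insufficient for $X$.

\begin{thm}\label{main}
Let $K$ be a number field, $V$ an arbitrary $K$-variety, and $N\geq1$ an integer. Put
$$\cD=\{L:\ [L:K]\leq N\text{ and }V(L)=\varnothing\},$$
and let $\cD_1\subset\cD_2$ be finite hereditary subfamilies of $\cD$, possibly empty.

Then there exists a nice $K$-variety $X$ with $X(\A_K)\neq\varnothing$ such that
$$\cN_{\Br}(X)=\cD_1,\qquad\cN_{\et}(X)=\cD_2,\qquad\cN(X)=\cD.$$
\end{thm}

The family $\cD$ may be infinite. The last equality includes the assertion that $X$ has a point over \emph{every} extension of degree greater than $N$. This leads to the following classification.

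\begin{cor}\label{classification}
Let $K$ be a number field.
\begin{enumerate}
\item Three finite families $\cD_1\subset\cD_2\subset\cD_3$ are equal to $\cN_{\Br}(X)$, $\cN_{\et}(X)$, $\cN(X)$ for some nice $X$ if and only if they are hereditary.
\item A finite family is the exceptional family of a nice variety if and only if it is convex.
\item A family of extensions of degree at most $N$ which contains $K$ is the exceptional family of a nice variety if and only if it has the form $\{L: [L:K]\leq N,\ V(L)=\varnothing\}$ for some $K$-variety $V$.
\end{enumerate}
\end{cor}

For instance, for every number field $L$ there is a nice variety over $\Q$ for which the \'etale Brauer--Manin obstruction is insufficient over $L$ and over no other number field. There is also one which has no obstruction over $\Q$, no point over any field of degree at most $N$, and a point over every other number field. Taking $\cD_1=\cD_2=\{K\}$ in (1) gives the behaviour found in \cite{HL21} for every $L/K$, with no unproved hypothesis. Our varieties, however, have large dimension, while those of \cite{HL21} are threefolds.

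The proof has two main parts. First, we build a rationally connected variety with a Brauer class whose local invariants measure the degree of the ground field. The class is made unramified by a mechanism of the kind used by Artin--Mumford \cite{AM72} and Colliot-Th\'el\`ene--Ojanguren \cite{CTO89}. Local conditions are imposed with central simple algebras, an idea taken from work on Diophantine definability \cite{Poo09b,Koe16,Dit18}. Second, we place this variety, together with $V$, in one fiber of a fibration over a base with finitely many points of degree at most $N$. The strategy here is Poonen's \cite{Poo10}. We allow singular fibers as in \cite{CTPS16}, and we interpolate fibers over closed points as in \cite{HL21}.

In \S\ref{preliminaries} we introduce splitting varieties and carry out the local calculations. In \S\ref{proof} we give the two constructions and prove Theorem \ref{main} and Corollary \ref{classification}. In \S\ref{further} we show that transcendental Brauer classes cannot be avoided, and we discuss the limits of the result.

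\section{Preliminaries}\label{preliminaries}

\subsection{Notation}
A variety is a separated scheme of finite type over a field. If $u$ is a finite place of $K$, we also write $u$ for the valuation of $\overline{K}_u$ such that $u(K_u^*)=\Z$. The ring of integers of a non-archimedean local field $F$ is $\cO_F$.

The obstruction sets over $L$ are those of $X_L$. Recall that
$$X(\A_L)^{\et,\Br}=\bigcap_{f:Y\to X_L}\ \bigcup_{\tau\in H^1(L,G)}f^\tau\big(Y^\tau(\A_L)^{\Br}\big),$$
where $f$ runs over the torsors under finite $L$-group schemes $G$. Both obstruction sets are functorial in $X$. We use the following standard facts.

\begin{itemize}
\item[(F1)] If $Z$ is a nice variety over a local field $F$ and $U\subset Z$ is a dense open subset, then $U(F)$ is dense in $Z(F)$. The evaluation of a class of $\Br(Z)$ on $Z(F)$ is locally constant.
\item[(F2)] Given \'etale $K_u$-algebras of the same degree, for $u$ in a finite set of places, there is a field extension $L/K$ such that $L\otimes_KK_u$ is the given algebra for each $u$. (Approximate monic polynomials, and impose Eisenstein's condition at one more place.)
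\item[(F3)] Let $F$ be a non-archimedean local field and $\Omega\subset F^r$ a compact set. Every continuous function $\Omega\to F$ is a uniform limit of polynomials \cite{Kap50}.
\end{itemize}

By (F2), a nice variety with points over all extensions of sufficiently large degree has an adelic point over $K$. It also has a zero-cycle of degree $1$.

\subsection{Splitting varieties}\label{splitting}
Let $m$ be an odd prime.

\begin{defn}
Let $F$ be a finite product of fields of characteristic $0$, let $\alpha\in\Br(F)[m]$ and let $\varphi\in F^*$. We say that $\varphi$ \emph{kills} $\alpha$ if $\alpha$ vanishes over $F[\xi]/(\xi^m-\varphi)$.
\end{defn}

We record three properties.
\begin{itemize}
\item[(K1)] Over a non-archimedean local field $F$, the element $\varphi$ kills $\alpha$ if and only if $\alpha=0$ or $\varphi\notin F^{*m}$. Indeed, $\xi^m-\varphi$ either has a root or is irreducible, and every extension of degree $m$ splits $\Br(F)[m]$. Over an archimedean field $\Br(F)[m]=0$.
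\item[(K2)] Over a number field, $\varphi$ kills $\alpha$ if and only if it does so over every completion. This is the Albert--Brauer--Hasse--Noether theorem.
\item[(K3)] If $F$ contains a primitive $m$-th root of unity $\zeta$, then $x$ kills $\alpha$ if and only if $\alpha$ is a symbol $(x,y)_\zeta$ for some $y\in F^*$. This symbol vanishes if and only if $y$ is a norm from $F[\xi]/(\xi^m-x)$.
\end{itemize}

\begin{lem}\label{splitvar}
Let $T$ be a smooth affine $K$-variety and $K'/K$ a finite extension. Let $\alpha\in\Br(T_{K'})[m]$ be the class of an Azumaya algebra, and let $\varphi$ be a unit on $T_{K'}$. There is a smooth projective morphism $S(\alpha,\varphi)\to T$, whose geometric fibers are products of projective spaces, with the following property. For any field $F\supset K$, a point $t\in T(F)$ lifts to an $F$-point of $S(\alpha,\varphi)$ if and only if $\varphi(t)$ kills $\alpha(t)$ over $F\otimes_KK'$.
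\end{lem}

\begin{proof}
Let $T'$ be the finite \'etale cover $\xi^m=\varphi$ of $T_{K'}$. Pull back the Severi--Brauer scheme of the algebra to $T'$, and take its Weil restriction along $T'\to T$.
\end{proof}

Let $v,v'$ be distinct finite places of $K$ not dividing $m$. Let $A\in\Br(K)$ be the class with invariant $1/m$ at $v$, $-1/m$ at $v'$, and $0$ elsewhere. Choose $a\in K^*$ with $v(a)=v'(a)=-1$.

\begin{lem}\label{inequality}
Let $u\in\{v,v'\}$, let $F/K_u$ be a finite extension, and let $\psi\in F$.
\begin{enumerate}
\item If $u(\psi)\leq0$, then $1+a\psi^m$ is nonzero and kills $A_F$.
\item If $u(\psi)>0$ and $[F:K_u]<m$, then $1+a\psi^m$ does not kill $A_F$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $A_F$ is nonzero exactly when $m\nmid[F:K_u]$, and in that case $a\notin F^{*m}$. In (1) we have $u(a\psi^m)<0$, so $1+a\psi^m\in aF^{*m}$ by Hensel's lemma. In (2) we have $u(\psi)\geq1/[F:K_u]>1/m$, so $u(a\psi^m)>0$ and $1+a\psi^m\in F^{*m}$. Now apply (K1).
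\end{proof}

\subsection{Local calculations}\label{local}
Fix $N\geq1$. Choose a prime $m>N(N+1)$ and put $c=\lfloor(m-1)/N\rfloor$. Then $c\geq N+1$ and $cN<m\leq c(N+1)$. For $n\geq1$, let $I_n$ be the image of $\{n,n+1,\dots,cn\}$ in $\Z/m$. We have
\begin{equation}\label{intervals}
I_n+I_{n'}=I_{n+n'},\qquad k\cdot I_n\subset I_{kn},\qquad 0\in I_n\iff n>N.
\end{equation}
For the last assertion, note that $[n,cn]$ lies strictly between $0$ and $m$ if $n\leq N$, contains $m$ if $N<n\leq m$, and contains more than $m$ consecutive integers if $n>m$.

Let $\zeta$ be a primitive $m$-th root of unity, $K'=K(\zeta)$ and $d=[K':K]$. Choose $v,v',A,a$ as in \S\ref{splitting}, with $v$ split completely in $K'$. On the affine space with coordinates $t=(t_1,\dots,t_{2d+1})$ put
$$x=\sum_{j=1}^dt_j\zeta^{j-1},\qquad y=\sum_{j=1}^dt_{d+j}\zeta^{j-1},\qquad z=t_{2d+1}.$$
The $d$ embeddings of $K'$ in $K_v$ send $\zeta,x,y$ to $\zeta_i,x_i,y_i$, where $1\leq i\leq d$. Since $v\nmid m$, the linear forms $x_i,y_i,z$ are a system of coordinates over $\cO_{K_v}$.

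Let $F/K_v$ be a finite extension, and let $t\in F^{2d+1}$ be a point at which all $x_i,y_i$ are nonzero. Define $\sigma_{F,i}(t)\in\Z/m$ by
$$\inv_F\,(x_i,y_i)_{\zeta_i}=\sigma_{F,i}(t)/m,$$
and put $\sigma_F(t)=\sum_i\sigma_{F,i}(t)$. These functions are locally constant. They are multiplied by $[F_1:F]$ when $F$ is replaced by a finite extension $F_1$.

\begin{prop}\label{polynomial}
There is a polynomial $h\in K[t]$ with the following properties. In (a) and (b), $F$ is any extension of $K_v$, of finite degree $n$.
\begin{itemize}
\item[(a)] If $n\leq N$, $t\in\cO_F^{2d+1}$ and $v(h(t))\leq0$, then all $x_i,y_i$ are nonzero and $\sigma_F(t)\in I_n$.
\item[(b)] For every $(\sigma_1,\dots,\sigma_d)\in(\Z/m)^d$ with sum in $I_n$, there is $t\in\cO_F^{2d+1}$ such that $v(h(t))\leq0$ and, for all $i$,
$$0\leq v(x_i),v(y_i)\leq1,\qquad\sigma_{F,i}(t)=\sigma_i.$$
\item[(c)] The coefficients of $h-1$ have positive valuation at $v'$.
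\end{itemize}
\end{prop}

\begin{proof}
By the formula for the tame symbol, the displayed conditions of (b) can be met over any $F$, by taking for $x_i$ a uniformizer and for $y_i$ a suitable unit. The coordinate $z$ remains free.

\emph{Extensions of degree at most $N^3$.} There are finitely many of them in $\overline{K}_v$. Their compositum $\widetilde F$ is finite and Galois over $K_v$. For $F$ of degree $n\leq N$, let $\Lambda_F$ be the set of $t\in\cO_F^{2d+1}$ at which some $x_iy_i$ vanishes or $\sigma_F(t)\notin I_n$. It is closed. The union $\Lambda$ of the $\Lambda_F$ is compact and Galois stable.

For each $F$ of degree $n\leq N^3$ and each $(\sigma_i)$ with sum in $I_n$, choose $t\in\cO_F^{2d+1}$ which satisfies the displayed conditions and has $F=K_v(z)$. Such a point is not in $\Lambda$. Indeed, if it has coordinates in a field $F_1$ of degree $n_1\leq N$, then $F\subset F_1$, and $\sigma_{F_1}(t)=[F_1:F]\sigma_F(t)$ lies in $I_{n_1}$ by \eqref{intervals}. Let $\Pi$ be the finite set formed by the chosen points and their conjugates. It is disjoint from $\Lambda$.

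By (F3), some polynomial over $\widetilde F$ has positive valuation on $\Lambda$ and valuation $0$ on $\Pi$. The product $h_0\in K_v[t]$ of its Galois conjugates has the same two properties.

\emph{Extensions of degree greater than $N^3$.} Let $q$ be the cardinality of the residue field of $K_v$, and put
$$g(z)=\prod_{j=1}^N\big(z^{q^j}-z\big).$$
If $[F:K_v]\leq N$, then $v(g(z))\geq1/N$ for every $z\in\cO_F$. If $[F:K_v]>N^3$, then either the residue degree exceeds $N$, or the ramification index $e$ exceeds $N^2$. In the first case, a lift $z$ of a generator of the residue field extension has $v(g(z))=0$. In the second case, a uniformizer $z$ has $v(g(z))=N/e$. So in both cases there is $z_F\in\cO_F$ with
$$v(g(z_F))\leq\frac{N}{N^2+1}<\frac1N.$$

Choose positive integers $\mu,\nu$ such that $\mu/\nu$ lies strictly between $N/(N^2+1)$ and $1/N$, and is not a value of $v(g(z))$ on $\Pi$. Put $g_1=\pi^{-\mu}g^\nu$, where $\pi$ is a uniformizer of $K_v$. Then $v(g_1)>0$ on $\Lambda$ and $v(g_1)\neq0$ on $\Pi$. Moreover $v(g_1(z_F))\leq-\delta$ for some $\delta>0$ independent of $F$.

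\emph{Conclusion.} Take $\ell\geq1$ so large that $-\ell\delta$ is smaller than the valuation of every coefficient of $h_0$. Then $h_1=h_0+g_1^\ell$ has positive valuation on $\Lambda$. It has valuation at most $0$ on $\Pi$, and also at every integral point with $z=z_F$. Thus $h_1$ satisfies (a) and (b). These properties persist if we add to $h_1$ a polynomial whose coefficients have positive valuation. Weak approximation at $v$ and $v'$ now gives $h$.
\end{proof}

\section{Proof of the main result}\label{proof}

\subsection{A variety which detects the degree}

\begin{prop}\label{threshold}
Let $K$ be a number field and $N\geq1$. There is a nice, geometrically rationally connected $K$-variety $Z_{K,N}$ such that, for every finite extension $L/K$,
\begin{itemize}
\item[-] $Z_{K,N}(\A_L)^{\Br}=\varnothing$ if $[L:K]\leq N$,
\item[-] $Z_{K,N}(L)\neq\varnothing$ if $[L:K]>N$.
\end{itemize}
\end{prop}

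\begin{proof}
We keep the notation of \S\ref{local}. Let $\varpi$ generate a positive power of the prime ideal of $v$, and put $\lambda=(m/\varpi)^m$. So $\lambda$ is an $m$-th power, $v(\lambda)\leq-m$, and $u(\lambda)=u(m^m)$ for every finite place $u\neq v$. Consider the functions
$$\varphi_0=1+ah^m,\qquad\varphi_j=1+at_j^{-m}\quad(1\leq j\leq2d+1),$$
which are defined over $K$, and the functions
$$\psi_1=1+\lambda x,\quad\psi_2=1+\lambda x^{-1},\quad\psi_3=1+\lambda y,\quad\psi_4=1+\lambda y^{-1},$$
which are defined over $K'$. None of them is identically zero. Let $T\subset\mathbb{A}^{2d+1}_K$ be a dense affine open subset such that $x$, $y$, the $t_j$ and all these functions are units on $T_{K'}$. Put
$$Q=(x,y)_\zeta\in\Br(T_{K'}),\qquad\beta=\textup{cores}_{K'/K}(Q)\in\Br(T).$$

Let $U$ be the fiber product over $T$ of all the schemes $S(A,\varphi_j)$ and $S(Q,\psi_k)$ of Lemma \ref{splitvar}. For the former we apply the lemma with the trivial extension of $K$. Then $U$ is smooth and geometrically integral. Let $Z=Z_{K,N}$ be a smooth projective compactification of $U$. It is geometrically rationally connected by \cite{GHS03}.

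\smallskip
\textbf{Step 1. If $u\neq v$ and $F/K_u$ is finite, then $\beta$ vanishes on $U(F)$.}

Let $t\in T(F)$ be the image of a point of $U(F)$, and let $F'$ be a field factor of $F\otimes_KK'$. It suffices to show that $Q(t)$ vanishes over $F'$. Suppose that it does not. By (K1), the place $u$ is finite and none of the four $\psi_k(t)$ is an $m$-th power in $F'$.

If $u\nmid m$, Hensel's lemma then shows that $x$ and $y$ are units of $F'$. So the tame symbol $Q(t)$ vanishes, a contradiction. If $u\mid m$, one of $x,x^{-1}$ is integral. Hence $\psi_1(t)$ or $\psi_2(t)$ is congruent to $1$ modulo $m^3$. It is an $m$-th power by Hensel's lemma, again a contradiction.

Harari's theorem \cite[Th\'eor\`eme 2.1.1]{Har94} says that a class in $\Br(U)\setminus\Br(Z)$ takes a nonzero value on $U(K_u)$ for infinitely many $u$. Therefore $\beta\in\Br(Z)$.

\smallskip
\textbf{Step 2. The obstruction when $n=[L:K]\leq N$.}

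Let $w\mid v$ be a place of $L$ and put $n_w=[L_w:K_v]$. Let $t\in T(L_w)$ come from $U(L_w)$. Every $\varphi_j(t)$ kills $A$, and $n_w<m$. By Lemma \ref{inequality}(2), the $t_j$ are integral and $v(h(t))\leq0$. Proposition \ref{polynomial}(a) gives
$$\inv_w\beta(t)=\sigma_{L_w}(t)/m\quad\text{with}\quad\sigma_{L_w}(t)\in I_{n_w}.$$
By (F1), this restriction on the invariants holds on all of $Z(L_w)$. Likewise, by Step 1, $\beta$ vanishes on $Z(L_w)$ when $w\nmid v$. Since $\sum_{w\mid v}n_w=n$, the sum of the invariants of $\beta$ at any point of $Z(\A_L)$ lies in $\frac1mI_n$. It is nonzero by \eqref{intervals}.

\smallskip
\textbf{Step 3. A rational point when $n=[L:K]>N$.}

By \eqref{intervals} there are $\kappa_w\in I_{n_w}$, for $w\mid v$, with $\sum_w\kappa_w=0$. Put $L'=L\otimes_KK'$ and fix a field factor $L_1$ of $L'$. The places of $L'$ above $w$ are the pairs $(w,i)$ with $1\leq i\leq d$. For each $w\mid v$, choose one of them, say $(w,i(w))$, which belongs to $L_1$. By class field theory, there is a class $Q_0\in\Br(L')[m]$ with invariant $\kappa_w/m$ at each $(w,i(w))$ and $0$ at all other places.

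For $w\mid v$, let $t_w=(x_w,y_w,z_w)$ be the point given by Proposition \ref{polynomial}(b) for $\sigma_{i(w)}=\kappa_w$ and $\sigma_i=0$ otherwise. Here $x_w,y_w\in(L_w\otimes_KK')^*$ and $z_w\in L_w$. For $w\mid v'$, put $(x_w,y_w,z_w)=(1,1,0)$. Let $S$ be the set of places of $L$ above $v$ or $v'$. For every $w\in S$, the localisation of $Q_0$ at $w$ is $(x_w,y_w)_\zeta$.

We claim that there is $t=(x,y,z)\in T(L)$, as close as we wish to all the $t_w$, with $Q(t)=Q_0$. First choose $(x,z)\in L'^*\times L$ close to the $(x_w,z_w)$, in such a way that the fiber of $T$ over $(x,z)$ is nonempty. Then $x/x_w$ is an $m$-th power for $w\in S$, and $Q_0$ vanishes outside $S$. So $x$ kills $Q_0$ by (K2), and $Q_0=(x,y_0)_\zeta$ for some $y_0\in L'^*$ by (K3). For $w\in S$ the symbol $(x,y_w/y_0)_\zeta$ vanishes. Hence $y_w/y_0$ is the norm of a unit $\rho_w$ of $R\otimes_LL_w$, where $R=L'[\xi]/(\xi^m-x)$. Choose $\rho\in R^*$ close to the $\rho_w$ and put $y=y_0N_{R/L'}(\rho)$. Then $(x,y)_\zeta=Q_0$. The norm is a dominant morphism of $L$-tori, so a general such $\rho$ gives $t\in T(L)$. This proves the claim.

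It remains to lift $t$ to $U(L)$. By Lemma \ref{splitvar} and (K2), this is a local question.
\begin{itemize}
\item[-] The class $A$ vanishes outside $S$. At the places of $S$, the $t_j$ are integral and $h(t)$ has valuation at most $0$, by Proposition \ref{polynomial}(b),(c). So every $\varphi_j(t)$ kills $A$ by Lemma \ref{inequality}(1).
\item[-] The class $Q(t)=Q_0$ vanishes at the places not above $v$. At a place $(w,i)$ where it is nonzero, neither $x_i$ nor $y_i$ is an $m$-th power. Their valuations lie in $[0,1]$, so $\lambda x_i^{\pm1}$ and $\lambda y_i^{\pm1}$ have negative valuation. Thus each $\psi_k(t)$ equals $x_i^{\pm1}$ or $y_i^{\pm1}$ up to an $m$-th power. It kills $Q(t)$ by (K1).
\end{itemize}
Hence $U(L)\neq\varnothing$.
\end{proof}

\subsection{Poonen's construction in bounded degree}

We first remove inequations. For $N=1$, statements of this type go back to \cite{Poo09a}.

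\begin{lem}\label{projective}
Let $V$ be a $K$-variety and $N\geq1$. There is a projective $K$-variety $V'$ such that $V'(L)\neq\varnothing\iff V(L)\neq\varnothing$ whenever $[L:K]\leq N$.
\end{lem}

\begin{proof}
Passing to the disjoint union of the members of an affine cover, we may assume that $V$ is closed in some $\mathbb{A}^k$. Choose an odd prime $m>N$, and $v,v',A,a$ as in \S\ref{splitting}. Consider $S(A,1+as^{-m})$ over the open subset $s(s^m+a)\neq0$ of the affine line. Let $Y$ be a smooth projective compactification of it on which $s$ extends to a morphism $Y\to\P^1$.

Let $[L:K]\leq N$. By Lemma \ref{inequality}(2) and (F1), the image of $Y(L_w)$ lies in $\cO_{L_w}$ for $w\mid v$. So the image of $Y(L)$ does not contain $\infty$. By Lemma \ref{inequality}(1) and (K2), it contains every $s\in L^*$ which is integral above $v$ and $v'$.

Construct $Y'\to\P^1$ in the same way from two other places. By weak approximation, every element of $L$ is a sum $s+s'$, with $s$ in the image of $Y(L)$ and $s'$ in the image of $Y'(L)$. In the open subset of $(Y\times Y')^k$ where all $s_i,s_i'$ are finite, consider the closed subscheme defined by $(s_i+s_i')_i\in V$. Let $V'$ be its closure in $(Y\times Y')^k$. All $L$-points of $(Y\times Y')^k$ lie in the open subset, so $V'(L)$ maps onto $V(L)$.
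\end{proof}

\begin{prop}\label{hypersurface}
Let $V$ be a projective $K$-variety and $N\geq1$. There is a nice $K$-variety $X$, containing $V$ as a closed subscheme, such that
\begin{enumerate}
\item $X(L)=V(L)$ whenever $[L:K]\leq N$,
\item $V(\A_L)\subset X(\A_L)^{\et,\Br}$ for every finite extension $L/K$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{The fibers.} Embed $V$ in $\P^r$, with $r\geq2$, as the zero scheme of forms $f_1,\dots,f_k$ of the same degree $e$. Let $p>\max(N,k,r+1)$ be a prime, and let $\Phi$ be a norm form of a field extension of $K$ of degree $p$. If $[L:K]\leq N$, this extension remains a field over $L$, so $\Phi$ has no nontrivial zero over $L$. Put
$$F_0=\Phi(f_1,\dots,f_k,0,\dots,0),\qquad F_1=\Phi(\xi_0^e,\dots,\xi_r^e,0,\dots,0),$$
where the $\xi_i$ are the coordinates of $\P^r$. For such $L$, the zeros of $F_0$ in $\P^r(L)$ are the points of $V(L)$, and $F_1$ has no zero in $\P^r(L)$.

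\textbf{The base.} Frey \cite{Fre94} deduced from Faltings' theorem that a nice curve with a $K$-point and infinitely many closed points of degree at most $N$ has gonality at most $2N$. The Fermat curve $C$ of degree $2N+2$ is a smooth plane curve, so its gonality is $2N+1$. Hence the set $\Theta$ of closed points of degree at most $N$ on $B=C^{r+1}$ is finite. We regard $\Theta$ as a reduced subscheme with ideal sheaf $\mathcal I$, and we fix $b_0\in B(K)$.

\textbf{Interpolation.} Choose a very ample line bundle $H$ on $B$ such that $\mathcal I\otimes H$ is globally generated and $H^0(B,H^2)\to H^0(\Theta,H^2)$ is onto. Choose $s_0,s_1\in H^0(B,H^2)$ as follows: $s_0$ is nonzero at $b_0$ and zero on the rest of $\Theta$, while $s_1$ is zero at $b_0$ and nonzero at each other point of $\Theta$. Consider the affine space
$$\mathcal S=s_0F_0+s_1F_1+H^0(B,\mathcal I\otimes H^2)\otimes H^0(\P^r,\cO(pe))$$
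of sections of the very ample bundle $H^2\boxtimes\cO(pe)$ on $B\times\P^r$.

A general member of $\mathcal S$ defines a smooth divisor. To see this, let $(b,\xi)$ be a geometric point of $B\times\P^r$.
\begin{itemize}
\item[-] Suppose $b\notin\Theta$. Some section of $\mathcal I\otimes H$ is nonzero at $b$, and $H\boxtimes\cO(pe)$ is very ample. So $\mathcal S$ surjects onto the space of first-order jets at $(b,\xi)$. A singularity there imposes $2r+2$ conditions, while $(b,\xi)$ varies in dimension $2r+1$.
\item[-] Suppose $b\in\Theta$. Since $\mathcal I\otimes H^2$ is globally generated, the $r+1$ derivatives along $B$ at $(b,\xi)$ can be changed arbitrarily within $\mathcal S$. A singularity there imposes at least $r+1$ conditions, while $(b,\xi)$ varies in dimension $r$.
\end{itemize}
Let $X$ be the divisor of a general $K$-point of $\mathcal S$. It is smooth and ample, of dimension $2r\geq4$, hence nice. Its fiber over $b_0$ is $F_0=0$, which contains $V$. Its fibers over the other points of $\Theta$ are $F_1=0$. This proves (1).

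\textbf{Absence of obstruction.} Let $L/K$ be any finite extension, and let $Y\to X_L$ be a torsor under a finite $L$-group scheme. By the Lefschetz theorem \cite[Expos\'e XII]{SGA2}, the map $X\to B$ induces an isomorphism of geometric fundamental groups. So $Y$ is the pull-back of a torsor $B'\to B_L$. After twisting, we may assume that $b_0$ lifts to a point $b'\in B'(L)$. Let $B''$ be the connected component of $B'$ containing $b'$; it is a nice $L$-variety. Then $Y''=X_L\times_{B_L}B''$ is a connected component of $Y$, and it is a smooth ample divisor in $B''\times\P^r$.

The complement of $Y''$ is smooth and affine of dimension $2r+1\geq5$. By Artin vanishing and Poincar\'e duality, its geometric cohomology with compact supports and coefficients in $\mu_\nu$ vanishes in degrees at most $3$, for every $\nu\geq1$. The Hochschild--Serre spectral sequence then shows that
$$H^2(B''\times\P^r,\mu_\nu)\longrightarrow H^2(Y'',\mu_\nu)$$
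is onto. By the Kummer sequence, $\Br(B'')=\Br(B''\times\P^r)$ surjects onto $\Br(Y'')$. (For this use of the weak Lefschetz theorem, compare the appendices to \cite{PV04}.)

An adelic point of $V$ lifts to the fiber of $Y''$ over $b'$. On that fiber every class of $\Br(Y)$ is constant, so the lift lies in $Y(\A_L)^{\Br}$. This proves (2).
\end{proof}

\subsection{Proof of the main theorem}

The variety of Theorem \ref{main} will be a product of three factors, one for each of the three families.

\subsubsection{Prescribing the Brauer--Manin obstruction}
Dittmann \cite{Dit22} uses Weil restriction in a similar way over finite fields.

\begin{prop}\label{Brfactor}
For every finite hereditary family $\cC$, there is a nice, geometrically rationally connected $K$-variety $Z_{\cC}$ with $\cN_{\Br}(Z_{\cC})=\cN(Z_{\cC})=\cC$.
\end{prop}

\begin{proof}
For $M\in\cC$, let $Z_{M,1}$ be the $M$-variety given by Proposition \ref{threshold} with $N=1$. Put
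$$Z_{\cC}=\prod_{M\in\cC}R_{M/K}(Z_{M,1}).$$
It is nice and geometrically rationally connected, and $Z_{\cC}(L)=\prod_MZ_{M,1}(L\otimes_KM)$.

If $L\notin\cC$, then $L$ embeds in no $M\in\cC$. So every field factor of $L\otimes_KM$ is a proper extension of $M$, and $Z_{\cC}(L)\neq\varnothing$. If $L\in\cC$, then $L$ is a factor of $L\otimes_KL$. This gives an $L$-morphism $(Z_{\cC})_L\to Z_{L,1}$, so $Z_{\cC}(\A_L)^{\Br}=\varnothing$.
\end{proof}

\subsubsection{Prescribing the \'etale Brauer--Manin obstruction}
We now hide the obstruction of $Z_{\cC}$ in an \'etale cover.

\begin{lem}\label{kunneth}
Let $Z$ and $Y$ be nice $K$-varieties. Suppose that $Z$ is geometrically simply connected and has a zero-cycle of degree $1$. Then $\Br(Z)\oplus\Br(Y)\to\Br(Z\times Y)$ is onto.
\end{lem}

\begin{proof}
Since $H^1(Z_{\overline K},\mu_\nu)=0$, the Leray spectral sequence of the projection to $Y$ gives an exact sequence
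$$H^2(Y,\mu_\nu)\to H^2(Z\times Y,\mu_\nu)\to H^0(K,H^2(Z_{\overline K},\mu_\nu))\to H^3(Y,\mu_\nu).$$
When $Y=\Spec(K)$ the last arrow is zero, because the zero-cycle makes $H^3(K,\mu_\nu)\to H^3(Z,\mu_\nu)$ injective. So $H^2(Z,\mu_\nu)$ surjects onto the third term. For general $Y$, the group $H^2(Z\times Y,\mu_\nu)$ is therefore generated by $H^2(Z,\mu_\nu)$ and $H^2(Y,\mu_\nu)$. We conclude by the Kummer sequence.
\end{proof}

\begin{lem}\label{torsor}
Let $\cC$ be a finite family of extensions. There is a $(\Z/2)^2$-torsor $\widetilde\Gamma\to\Gamma$ of nice $K$-curves with $\widetilde\Gamma(K)\neq\varnothing$, such that $\widetilde\Gamma^\tau(\A_L)=\varnothing$ for every $L\in\cC$ and every nonzero $\tau\in H^1(L,(\Z/2)^2)$.
\end{lem}

\begin{proof}
Let $E$ be an elliptic curve over $K$ with $E[2]\simeq(\Z/2)^2$. For $L\in\cC$, the $2$-Selmer group of $E_L$ is finite. For each nonzero element $\tau$ of it, Chebotarev's theorem gives a finite place $w$ of $L$, above a place $u$ of $K$, with $L_w=K_u$ and $\tau_w\neq0$. Let $\Sigma$ be the finite set of all the places $u$ chosen in this way.

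Choose a closed point $P\neq0$ of $E$ whose residue field contains a quadratic extension of $K$ in which every $u\in\Sigma$ is inert. Then $E(K_u)$ is a compact set of points of the affine curve $E\setminus\{P\}$, and $2E(K_u)$ is open and closed in it. By (F3) and weak approximation, there is a regular function $f$ on $E\setminus\{P\}$ such that, for every $u\in\Sigma$, its valuation is $0$ on $2E(K_u)$ and $1$ on the rest of $E(K_u)$. Adding a $\Sigma$-adically small multiple of a function with a pole of large odd order at $P$, we may assume that $f$ has a pole of odd order. Dividing by $f(0)$, we may assume that $f(0)=1$.

Let $\Gamma\to E$ be the double cover defined by $\sqrt f$, and let $\widetilde\Gamma\to\Gamma$ be the pull-back of $[2]:E\to E$. Both curves are nice, since each is a ramified double cover of $E$. Both have $K$-points above $0$. For $u\in\Sigma$, the set $\Gamma(K_u)$ maps into $2E(K_u)$.

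Suppose that $\widetilde\Gamma^\tau(\A_L)\neq\varnothing$ with $L\in\cC$ and $\tau\neq0$. Then $\tau$ lies in the Selmer group. At the place $w$ chosen for it, $\tau_w$ is the Kummer class of a point of $2E(K_u)$. So $\tau_w=0$, a contradiction.
\end{proof}

\begin{prop}\label{etfactor}
For every finite hereditary family $\cC$, there is a nice $K$-variety $W_{\cC}$ with $\cN_{\Br}(W_{\cC})=\varnothing$ and $\cN_{\et}(W_{\cC})=\cN(W_{\cC})=\cC$.
\end{prop}

\begin{proof}
Let $Z=Z_{\cC}$. It is geometrically simply connected, and $\Br(Z)$ is finite modulo $\Br(K)$; both hold for all rationally connected varieties, see \cite[\S5.5]{CTS21}. It has adelic points and a zero-cycle of degree $1$, because it has points over all extensions of large degree.

Let $\widetilde\Gamma\to\Gamma$ be as in Lemma \ref{torsor}. Choose $k\geq1$ such that the order of $G=(\Z/2)^{2k}$ exceeds the degree of every member of $\cC$. Put
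$$Y=Z^G\times\widetilde\Gamma^k,\qquad W=W_{\cC}=Y/G.$$
Here $G$ permutes the factors of $Z^G$ by translation and acts freely on $\widetilde\Gamma^k$. So $W$ is nice and $Y\to W$ is a $G$-torsor.

If $L\notin\cC$, then $Y(L)\neq\varnothing$, so $W(L)\neq\varnothing$. If $L\in\cC$, the nontrivial twists of $Y_L$ have no adelic points by Lemma \ref{torsor}. The trivial twist maps to $Z_L$, so its Brauer--Manin set is empty. Hence $W(\A_L)^{\et,\Br}=\varnothing$.

As $\cN_{\Br}(W)$ is hereditary, it remains to prove that $W(\A_K)^{\Br}\neq\varnothing$. It suffices to find an adelic point of $Y$ orthogonal to the $G$-invariant classes of $\Br(Y)$.

Choose finitely many representatives for $\Br(Z)$ modulo $\Br(K)$. By spreading out, there is a finite set $S$ of places such that they vanish on $Z(F)$ for every $u\notin S$ and every finite extension $F/K_u$. By (F2), there is an extension $M/K$ of degree $|G|$ in which all places of $S$ split completely. Since $M\notin\cC$, there is a point of $Z(M)$. For $u\in S$, it gives $|G|$ points of $Z(K_u)$, which we label $z_{g,u}$ with $g\in G$. For $u\notin S$, choose $z_{g,u}\in Z(K_u)$ arbitrarily. The reciprocity law over $M$ shows that the adelic points $z_g=(z_{g,u})_u$ satisfy
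\begin{equation}\label{sum}
\sum_{g\in G}\langle\gamma,z_g\rangle=0\qquad\text{for all }\gamma\in\Br(Z),
\end{equation}
where the brackets denote the Brauer--Manin pairing.

Let $\alpha\in\Br(Y)$ be $G$-invariant. By repeated use of Lemma \ref{kunneth}, we can write $\alpha=\alpha'+\sum_g\textup{pr}_g^*\alpha_g$, where $\alpha'$ comes from $\Br(\widetilde\Gamma^k)$ and $\alpha_g\in\Br(Z)$. The class of $\alpha_g$ modulo $\Br(K)$ is determined by $\alpha$: it is obtained by evaluating $\alpha$ on a zero-cycle of degree $1$ of the product of the other factors. Invariance therefore implies that all the $\alpha_g$ agree modulo $\Br(K)$. If $b\in\widetilde\Gamma^k(K)$, it follows from \eqref{sum} that $((z_g)_g,b)$ is orthogonal to $\alpha$.
\end{proof}

\subsubsection{Construction of $X$ and conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V'$ be given by Lemma \ref{projective}. Apply Proposition \ref{hypersurface} to the disjoint union $V'\sqcup Z_{K,N}$, and call the result $X_0$.

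If $[L:K]\leq N$, then $X_0(L)=V'(L)$. If $[L:K]>N$, then $X_0(L)$ contains the nonempty set $Z_{K,N}(L)$. Moreover $Z_{K,N}$ has adelic points over every $L$, and they lie in $X_0(\A_L)^{\et,\Br}$. Thus
$$\cN(X_0)=\cD,\qquad\cN_{\et}(X_0)=\varnothing.$$

Put $X=Z_{\cD_1}\times W_{\cD_2}\times X_0$. Each factor has adelic points over $K$, so $X$ does too. There are three cases for an extension $L$.
\begin{itemize}
\item[-] If $L\in\cD_1$, projection to the first factor gives $X(\A_L)^{\Br}=\varnothing$.
\item[-] If $L\in\cD_2\setminus\cD_1$, projection to the second factor gives $X(\A_L)^{\et,\Br}=\varnothing$. All three factors have nonempty Brauer--Manin sets over $L$. By Skorobogatov and Zarhin \cite[Theorem C]{SZ14}, the Brauer--Manin set of a product of nice varieties is the product of their Brauer--Manin sets. So $X(\A_L)^{\Br}\neq\varnothing$.
\item[-] If $L\notin\cD_2$, the first two factors have $L$-points, so $X_L\to(X_0)_L$ has a section. Hence $X(\A_L)^{\et,\Br}\neq\varnothing$, and $X(L)$ is empty exactly when $L\in\cD$.
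\end{itemize}
Since $\cD_2\subset\cD$, the three equalities follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
(1) Necessity was recalled in the introduction. For sufficiency, apply Theorem \ref{main} to $V=Z_{\cD_3}$, with $N$ at least the degree of every member of $\cD_3$.

(2) A difference of two hereditary families is convex. Conversely, let $\cC$ be finite and convex, and let $\cD_3$ consist of all subextensions of members of $\cC$. By convexity, $\cD_3\setminus\cC$ is hereditary. Apply (1) with $\cD_1=\cD_2=\cD_3\setminus\cC$.

(3) If $K\in\cE(X)$, then the hereditary family $\cN_{\et}(X)$ is empty. So $\cE(X)=\cN(X)$, and we may take $V=X$. The converse is Theorem \ref{main} with $\cD_1=\cD_2=\varnothing$.
\end{proof}

\section{Further discussion}\label{further}

One may ask whether the Ch\^atelet surface bundles of \cite{HL21}, which have a Brauer--Manin obstruction over $K$, could have rational points over all but finitely many extensions. They cannot. Their Brauer classes come from a curve and are therefore algebraic, and an algebraic obstruction always survives in extensions of large degree.

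\begin{prop}
Let $X$ be a nice $K$-variety, and let $\Br_1(X)$ be the kernel of $\Br(X)\to\Br(X_{\overline K})$. If $X(\A_K)^{\Br_1(X)}=\varnothing$, then $\cN_{\Br}(X)$ contains extensions of arbitrarily large degree.
\end{prop}

\begin{proof}
By compactness, a finite set $\mathcal B\subset\Br_1(X)$ already gives the obstruction. Its members vanish over some finite extension $M/K$. Choose a finite set $S$ of places such that, for $u\notin S$, the set $X(K_u)$ is nonempty and $\mathcal B$ vanishes on $X(F)$ for every finite extension $F/K_u$. For any $k\geq1$, (F2) gives a field $L$ with
$$L\otimes_KK_u\simeq K_u\times(M\otimes_KK_u)^k\qquad(u\in S).$$
Suppose that a point of $X(\A_L)$ is orthogonal to $\mathcal B$. Only its components at the distinguished factors $K_u$, $u\in S$, contribute to the pairing. Together with arbitrary points at the places outside $S$, they give a point of $X(\A_K)$ orthogonal to $\mathcal B$. This is a contradiction.
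\end{proof}

Thus, whenever $\cN_{\Br}(X)$ is nonempty and of bounded degree, the obstruction over $K$ needs a transcendental class.

The bound $N$ cannot be dropped from Theorem \ref{main}. By Moret-Bailly \cite{MB89}, a nice variety with adelic points has a point over some extension in which a given finite set of places splits completely. So $\cN(X)$ cannot be the full family of fields over which a pointless conic remains pointless. We do not know how to describe the exceptional families of unbounded degree.

Finally, our method does not settle whether the Brauer--Manin obstruction can be insufficient for a simply connected variety over a number field. In Proposition \ref{hypersurface} we have $\pi_1(X)=\pi_1(B)$, and $B$ may be any nice variety of dimension greater than $r$ with a rational point and finitely many closed points of degree at most $N$. We know of no simply connected $B$ for which this finiteness has been proved.

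\end{document}
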